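\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{qu}{Question}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\df}{def}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}

\title{\bf Rank stability and random groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small {\bf Abstract:} A finitely presented group is called {\it rank-stable} if invertible matrices satisfying its relations up to errors of small normalized rank can be turned into a representation by a small enlargement and a perturbation of small normalized rank. We prove that a small cancellation group is rank-stable over every field if some real character has three distant peaks on each relator. We then prove a theorem of Sapir--\v{S}pakulov\'a type, which shows that random presentations with enough generators have such a character. It follows that a random group with $m$ relators and at least $3m+1$ generators is rank-stable over every field with probability tending to one. This applies in particular to random one-relator groups with at least four generators. Over infinite fields the correction is bounded linearly in the error.}

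\section{Introduction}

Let $\Gamma=\langle S\mid R\rangle$ be a finitely presented group, $F$ the free group on $S$, and $\Bbbk$ a field. The {\it defect} of a homomorphism $\rho:F\to{\rm GL}_n(\Bbbk)$ is
\[ \df(\rho)=\max_{r\in R}\,\rk\big(\rho(r)-1\big). \]
We call $\Gamma$ {\it rank-stable over $\Bbbk$} if for every $\varepsilon>0$ there is $\delta>0$, independent of $n$, with the following property. Whenever $\df(\rho)\le\delta n$, there is a representation $\pi:\Gamma\to{\rm GL}_N(\Bbbk)$ such that
\[ n\le N\le(1+\varepsilon)n \quad\text{and}\quad \rk\big(\pi(s)-\rho(s)\oplus 1\big)\le\varepsilon n\quad\text{for all } s\in S. \]
The slight increase in dimension is allowed as in the flexible stability of Becker--Lubotzky \cite{BL}. A basic problem of the subject is to decide which groups are stable, and we are concerned with its generic case. Fix $d\ge2$ and $m\ge1$. A {\it random group} with $d$ generators and $m$ relators is given by $m$ independent, uniformly chosen, cyclically reduced words of length $\ell$. A property holds {\it asymptotically almost surely} if its probability tends to $1$ as $\ell\to\infty$.

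\begin{qu}
\label{qu:main}
Is a random group asymptotically almost surely rank-stable?
\end{qu}

Approximation of groups in the rank metric was studied by Arzhantseva--P\u{a}unescu \cite{AP} under the name of linear soficity. Elek--Grabowski \cite{EG} proved that unitary or self-adjoint matrices which almost commute in this metric are close to commuting matrices. Bauer--Blachar--Greenfeld \cite{BBG} developed a general theory of rank stability for polynomial equations. They gave tests for stability and instability, and proved that finite-dimensional associative algebras are stable. For permutations with the Hamming metric, Lazarovich--Levit--Minsky \cite{LLM} proved that hyperbolic surface groups are flexibly stable. These are the closest results we know, and we are not aware of an earlier answer to Question \ref{qu:main} for any $d$ and $m$.

We shall answer it affirmatively for $d\ge3m+1$. The answer rests on a criterion for individual presentations, whose statement needs some notation.

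All relators are assumed to be cyclically reduced. We say that {\it the pieces have length at most $p$} if no two members of the list of all cyclic shifts of the relators and their inverses have a common prefix longer than $p$. For a relator $r=s_1^{\epsilon_1}\cdots s_{|r|}^{\epsilon_{|r|}}$, where $s_i\in S$ and $\epsilon_i=\pm1$, we call $(r,i)$ an {\it occurrence} of $s_i$ at {\it position} $i$, and we put
\[ g_{r,i}=\begin{cases} s_1^{\epsilon_1}\cdots s_{i-1}^{\epsilon_{i-1}} & \text{if }\epsilon_i=1,\\ s_1^{\epsilon_1}\cdots s_{i}^{\epsilon_{i}} & \text{if }\epsilon_i=-1.\end{cases} \]
Positions are taken modulo $|r|$, and distances between them are measured cyclically.

\begin{defn}
\label{def:peaks}
{\rm A {\it system of peaks} consists of a homomorphism $\varphi:\Gamma\to\mathbb R$ and three occurrences in each relator, called its {\it peaks}, subject to two conditions.
\begin{itemize}
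\item The peaks are occurrences of $3|R|$ distinct generators. Let $S_0$ be the set of these generators.
\item There are real numbers $\mu_r$ $(r\in R)$ and $\nu_s$ $(s\in S_0)$ such that
\begin{equation}
\label{eq:peak}
\varphi(g_{r,i})\le\mu_r+\nu_{s}
\end{equation}
for every occurrence $(r,i)$ of every $s\in S_0$, with equality exactly at the peaks.
\end{itemize}
The system is {\it $D$-separated} if any two peaks of the same relator are at distance at least $D$.}
\end{defn}

For a single relator, the second condition says that each of three generators has a unique $\varphi$-highest occurrence.

\begin{thm}
\label{thm:criterion}
Suppose that the pieces of $\Gamma=\langle S\mid R\rangle$ have length at most $p$, where $p\ge1$, and that there is a $75p$-separated system of peaks. Then there is a constant $C$, depending only on the presentation, with the following property. For every field $\Bbbk$ and every $\rho:F\to{\rm GL}_n(\Bbbk)$, there is a representation $\pi:\Gamma\to{\rm GL}_N(\Bbbk)$ with $N\ge n$ such that $N-n$ and all the ranks $\rk(\pi(s)-\rho(s)\oplus1)$ are at most
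\begin{enumerate}
\item $C\df(\rho)$, if $\Bbbk$ is infinite;
\item $C(\df(\rho)+\log n)$, if $\Bbbk$ is finite.
\end{enumerate}
In particular, $\Gamma$ is rank-stable over every field.
\end{thm}

\begin{rem}
{\rm The first bound is optimal up to the constant, since changing the generators by rank $k$ changes $\rho(r)$ by rank at most $k|r|$.}
\end{rem}

The extrema of a character along a relator already appear in Brown's computation of the Bieri--Neumann--Strebel invariant of a one-relator group \cite{Br}. For random relators they were studied by Dunfield--Thurston \cite{DT}, Sapir--\v{S}pakulov\'a \cite{SS} and Kielak--Kropholler--Wilkes \cite{KKW}. Those works look for a character whose extremum is essentially unique. Definition \ref{def:peaks} asks instead for three distant maxima on every relator at once, which raises a second question.

\begin{qu}
Does a random presentation have a well-separated system of peaks?
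\end{qu}

\begin{thm}
\label{thm:peaks}
Let $d\ge3m+1$. For every $\eta>0$ there is $\varepsilon>0$ such that, for all large $\ell$, a random presentation with $d$ generators and $m$ relators of length $\ell$ has an $\varepsilon\ell$-separated system of peaks with probability at least $1-\eta$.
\end{thm}

The two theorems together give our answer to Question \ref{qu:main}.

\begin{cor}
\label{cor:random}
Let $d\ge3m+1$. Asymptotically almost surely, a random group with $d$ generators and $m$ relators is rank-stable over every field, with the bounds of Theorem \ref{thm:criterion}.
\end{cor}

\begin{proof}[Proof of the corollary]
Given $\eta$, take $\varepsilon$ from Theorem \ref{thm:peaks} and put $p=\lfloor\varepsilon\ell/75\rfloor$. For each fixed $\lambda>0$, a random presentation asymptotically almost surely satisfies $C'(\lambda)$ and has no proper powers or repeated relators (\cite{AO}). So its pieces have length at most $p$, and Theorem \ref{thm:criterion} applies with probability at least $1-2\eta$ for large $\ell$.
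\end{proof}

Our argument leaves the range $d\le3m$ open. We expect negative Euler characteristic to be enough.

\begin{conj}
Corollary \ref{cor:random} holds whenever $d\ge m+2$.
\end{conj}

Section 2 proves an extension theorem, which removes one transvection from the error at the cost of boundedly many new dimensions, and deduces Theorem \ref{thm:criterion} from it. Section 3 proves Theorem \ref{thm:peaks} and can be read independently.

\section{Approximate representations and finite covers}

We shall couple $\rho$ to a monomial representation of $\Gamma$ coming from a finite cover of the presentation complex. The coupling is triangular on every $2$-cell of the cover but one. On that cell it produces a commutator of elementary matrices, which cancels part of the error. All the unwanted terms are removed by solving linear equations, and the peaks make these equations solvable. We state the result in Subsection \ref{sub:state}, construct the cover in Subsection \ref{sub:walls}, and carry out the linear algebra in Subsection \ref{sub:proof}.

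\subsection{Statement of the extension theorem}
\label{sub:state}

Throughout this section the presentation satisfies the hypotheses of Theorem \ref{thm:criterion}. In particular $|r|\ge225p$ for all $r\in R$. The conditions on $\varphi,\mu,\nu$ are homogeneous linear equations and strict inequalities with integer coefficients. We may therefore assume that $\varphi,\mu,\nu$ are integer valued, and we may multiply them by any common positive integer.

A {\it transvection} of a vector space $V$ is a map $1+v\otimes\lambda$ with $v\in V$, $\lambda\in V^*$ and $\lambda(v)=0$.

\begin{thm}
\label{thm:ext}
There is a constant $C_0$, depending only on the presentation, with the following property. Let $\rho:F\to{\rm GL}(V)$ be any homomorphism, where $\dim_\Bbbk V=n$, and let $r_0\in R$. Suppose that
\begin{enumerate}
\item $\Bbbk$ is infinite and $T$ is a transvection of $V$, or
\item $\Bbbk$ is finite and $T\in{\rm GL}(V)$ satisfies $(T-1)^2=0$.
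\end{enumerate}
Then there is a homomorphism $\rho':F\to{\rm GL}(V\oplus W)$ such that the $(V,V)$-block of $\rho'(s)$ is $\rho(s)$ for every $s\in S$, and
\[ \rho'(r_0)=T\rho(r_0)\oplus1,\qquad \rho'(r)=\rho(r)\oplus1\quad\text{for }r\in R\setminus\{r_0\}. \]
Moreover, $\dim W\le C_0$ in the first case, and $\dim W\le C_0\big(\rk(T-1)+\log(n+1)\big)$ in the second.
\end{thm}

\subsection{Walls and finite covers}
\label{sub:walls}

Let $X$ be the presentation complex and $\widetilde X$ its universal cover. By a {\it cell} we always mean a $2$-cell. In any cover of $X$, the edges are oriented and labelled by generators, and the cells are labelled by relators. If $\tau$ is a cell with label $r$ and base vertex $o$, we write $e(\tau,i)$ for its edge at position $i$. This edge has label $s_i$ and origin $o\cdot g_{r,i}$. For a fixed occurrence $(r,i)$, the map $\tau\mapsto e(\tau,i)$ is a bijection from the cells labelled $r$ to the edges labelled $s_i$.

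The presentation satisfies $C'(1/20)$. We use the following known results.
\begin{itemize}
\item[(G)] (Greendlinger's lemma, \cite[Chapter V, Theorem 4.4]{LS}.) Every nonempty reduced closed path in $\widetilde X$ has a subpath of length greater than $\frac{17}{20}|\partial\tau|$ along the boundary of some cell $\tau$. In particular, the boundaries of cells are embedded. A common path of two distinct cells has length at most $p$.
\item[(L)] (\cite[Theorem 9.4]{MW}.) A reduced disc diagram is a point, a single cell or a ladder, or else it has at least three spurs or shells. Here a {\it shell} is a cell whose boundary consists of an outer path, lying on the boundary of the diagram, and at most three pieces. A {\it ladder} is a linear chain of cells and edges, with a spur or a shell at each end.
\item[(S)] (\cite{Wi, Ag, HW}.) The group $\Gamma$ is hyperbolic and virtually compact special. Hence every quasiconvex subgroup $H$ is separable, and there is a finite index subgroup $\Gamma_1$ of $\Gamma$ which retracts onto $H\cap\Gamma_1$. By separability, each compact subset of $H\backslash\widetilde X$ embeds in an intermediate finite cover of $X$ (\cite{Sc}).
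\end{itemize}

Put $L=5p$. The following graphs are variants of the walls of Wise \cite{Wi}.

\begin{defn}
{\rm A {\it pattern} is a finite connected bipartite graph $\Lambda$. Its {\it edge-nodes} are labelled by generators, its {\it cell-nodes} by relators, and its {\it links} by occurrences. A link labelled $(r,i)$ joins a node labelled $r$ to a node labelled $s_i$. We require that
\begin{itemize}
\item at an edge-node labelled $s$, each occurrence of $s$ labels exactly one link;
\item at a cell-node, the positions of any two links are at distance at least $L$.
\end{itemize}}
\end{defn}

A pattern maps to $X$, with the nodes going to the centres of the edges and cells named by their labels. This map lifts to a map from the tree $\widetilde\Lambda$ to $\widetilde X$. We call the images of the cell-nodes the {\it cells of $\widetilde\Lambda$}.

\begin{lem}
\label{lem:pattern}
Let $\Lambda$ be a pattern.
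\begin{enumerate}
\item Distinct nodes of $\widetilde\Lambda$ have distinct images. If two cells of $\widetilde\Lambda$ share a vertex $o$, then they are adjacent to a common edge-node, and $o$ is within distance $p$ of the origin of that edge along both boundaries.
\item If $\tau$ is not a cell of $\widetilde\Lambda$, then any two vertices of $\partial\tau$ lying on cells of $\widetilde\Lambda$ are within distance $2p$ along $\partial\tau$.
\item The map $\pi_1\Lambda\to\Gamma$ is injective and its image is quasiconvex.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tau_1,e_1,\tau_2,\dots,e_{k-1},\tau_k$ be a path without backtracking in $\widetilde\Lambda$, and use the same letters for the images. Consecutive cells are distinct, since they contain $e_j$ at different occurrences. Let $o_0$ be any vertex of $\tau_1$, let $o_k$ be any vertex of $\tau_k$, and let $o_j$ be the origin of $e_j$ for $0<j<k$. Let $w_j$ be a shortest arc of $\partial\tau_j$ from $o_{j-1}$ to $o_j$. For $1<j<k$ it has length at least $L-1\ge3p+1$. At most $p$ edges of $w_j$ cancel against $w_{j+1}$. So the free reduction of $w_1\cdots w_k$ is a path $P=w_1'\cdots w_k'$, where $w_j'$ is a subarc of $w_j$ and $|w_j'|>p$ for $1<j<k$.

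Consider a subpath $P_0$ of $P$ lying on the boundary of a cell $\tau$. It shares at most $p$ edges with $w_j'$ unless $\tau=\tau_j$. Hence it overlaps at most three of the $w'_j$, and if it overlaps three, then $\tau$ is the middle cell. Therefore
\begin{equation}
\label{eq:overlap}
|P_0|\le\tfrac12|\partial\tau|+2p,\qquad\text{and}\qquad |P_0|\le2p\ \text{ if }\tau\notin\{\tau_1,\dots,\tau_k\}.
\end{equation}

(1) If $o_0=o_k$, then $P$ is empty by (G) and \eqref{eq:overlap}. Thus $k\le2$, and for $k=2$ the path $w_1=w_2^{-1}$ has length at most $p$. This proves the assertions about cells. If two edge-nodes had the same image, their neighbours along links with the same label would coincide. That cell-node would have two links at one position, which is excluded.

(2) Take the two vertices as $o_0$ and $o_k$, and let $w_0$ be a shortest arc of $\partial\tau$ from $o_k$ to $o_0$. By \eqref{eq:overlap}, a subpath of the free reduction of $Pw_0$ along any cell $\tau'$ has length at most $\frac12|\partial\tau'|+3p$. By (G) this reduction is empty. So $w_0=P^{-1}$, and $|w_0|\le2p$ by \eqref{eq:overlap}.

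(3) Injectivity follows from (1). Let $H$ be the image, take $o_k=ho_0$ with $h\in H$, and let $\gamma$ be a geodesic from $o_0$ to $o_k$. Consider a reduced diagram bounded by $P\gamma^{-1}$. The outer path of a shell $\tau$ has length at least $|\partial\tau|-3p$, so it is a subpath of neither $P$ nor $\gamma$. Hence each spur or shell contains $o_0$ or $o_k$ in the interior of its outer path, and there are at most two of them. By (L), the diagram is a point, a cell, or a ladder running from $o_0$ to $o_k$. Thus $\gamma$ stays within distance $\max|r|$ of $P$. Since $\Lambda$ is finite, $P$ stays within bounded distance of $Ho_0$.
\end{proof}

The next lemma contains all the geometry that we need. We regard $\varphi$ as a $1$-cocycle on every cover of $X$.

\begin{lem}
\label{lem:cover}
Fix $r_0\in R$. After multiplying $\varphi$ by a positive integer, one can find
\begin{itemize}
\item a finite cover $X'$ of $X$, not necessarily connected, with an integral $1$-cocycle $\psi$;
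\item disjoint sets $\cF_1,\cF_0,\cF_{-1}$ of cells of $X'$, and a cell $\sigma\in\cF_0$ labelled $r_0$;
\item for each cell in these sets, at least two of its peak positions, called {\rm free}, all three being free for $\sigma$.
\end{itemize}
Call $e(\tau,i)$ a {\rm free edge of level $\alpha$} if $\tau\in\cF_\alpha$ and $i$ is free for $\tau$. These data have the following properties.
\begin{enumerate}
\item If $\tau\in\cF_\alpha$ and $\tau\ne\sigma$, then $\psi=\alpha\varphi$ on every edge of $\tau$.
\item Every cell containing a free edge of level $\alpha$ belongs to $\cF_\alpha$. The cell $\sigma$ contains free edges only at its peak positions.
\item There are four positions $j_1<j_2<j_3<j_4$ of $r_0$, none of them a peak, such that each edge $e(\sigma,j_k)$ occurs only once in $\partial\sigma$. All other cells containing $e(\sigma,j_k)$ belong to $\cF_1$ for odd $k$, and to $\cF_{-1}$ for even $k$.
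\end{enumerate}
\end{lem}

\begin{proof}
Choose $j_1<\dots<j_4$ so that these positions and the three peaks of $r_0$ have mutual distances at least $3L=15p$. This can be done between two consecutive peaks. Let $J$ be the set of these seven positions. Put $\alpha_j=0$ at the peaks, $\alpha_j=1$ at $j_1,j_3$, and $\alpha_j=-1$ at $j_2,j_4$.

\medskip
{\it The pattern.} Take two edge-nodes $s',s''$ for each generator $s$. For each occurrence $(r,i)$ take a cell-node labelled $r$, and join it to $s_i'$ by a link labelled $(r,i)$ and to $s_{i+2L}''$ by a link labelled $(r,i+2L)$. Each component of this graph is a pattern. For $j\in J$, let $\Lambda_j$ be a copy of the component containing the cell-node of $(r_0,j-L)$. That node has links at the positions $j\pm L$. Identify these seven cell-nodes to one node $\sigma_0$. The result is a pattern $\Lambda$. By Lemma \ref{lem:pattern}, $H=\pi_1\Lambda$ is a quasiconvex subgroup of $\Gamma$, and it is the free product of the groups $\pi_1\Lambda_j$. Let $\chi_H:H\to\mathbb Z$ be the homomorphism which equals $\alpha_j\varphi$ on $\pi_1\Lambda_j$.

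\medskip
{\it A first cover.} By (S), there are a finite index subgroup $\Gamma_1$ and a homomorphism $\chi_1:\Gamma_1\to\mathbb Z$ which agrees with $\chi_H$ on $H\cap\Gamma_1$. Let $\Gamma_2\subset\Gamma_1$ be normal and of finite index in $\Gamma$. Let $\chi_2:\Gamma_2\to\mathbb Q$ be the average of the finitely many $H$-conjugates of $\chi_1|_{\Gamma_2}$. It is $H$-invariant and agrees with $\chi_H$ on $H\cap\Gamma_2$. Hence $\chi(h\gamma)=\chi_H(h)+\chi_2(\gamma)$ defines a homomorphism on $H\Gamma_2$ which extends $\chi_H$. After rescaling $\varphi$, we may assume that $\chi$ is integer valued.

In $H\backslash\widetilde X$, consider the closed cells of $\Lambda$ together with all closed cells meeting them. Shrinking $\Gamma_2$, we may assume by (S) that their union embeds in the finite cover $Y=H\Gamma_2\backslash\widetilde X$. Let $Y_\Lambda\subset Y$ be the union of the closed cells of $\Lambda$, and call the edges of $Y$ given by edge-nodes {\it wall edges}. By Lemma \ref{lem:pattern} and the definition of a pattern, the following hold in $Y$.
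\begin{itemize}
\item[(a)] Distinct nodes give distinct cells and edges. Wall edges occur in the boundaries of cells exactly as prescribed by the links of $\Lambda$.
\item[(b)] A cell not belonging to $\Lambda$ has at most one peak position whose edge lies in $Y_\Lambda$.
\item[(c)] For $j\in J$, the edge $e(\sigma_0,j)$ occurs only once in the boundaries of the cells of $\Lambda$.
\end{itemize}
For (c), note that the endpoints of $e(\sigma_0,j)$ are at distance at least $L-1>p$ from the wall edges along $\partial\sigma_0$.

\medskip
{\it The cover $X'$.} Take four copies of the $1$-skeleton of $Y$, called the sheets $*,1,0,-1$. Cross the sheets $*$ and $\alpha_j$ over every wall edge of $\Lambda_j$, so that two lifts of this edge pass from one of these sheets to the other. A cell of $\Lambda$ other than $\sigma_0$ has two wall edges, both from the same $\Lambda_j$. The wall edges of $\sigma_0$ come in the consecutive pairs $j\pm L$. Hence the boundary of every cell lifts to closed paths, and we obtain a four-sheeted cover $X'$ of $Y$.

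Let $\sigma$ be the lift of $\sigma_0$ which runs in the sheet $\alpha_j$ between the positions $j-L$ and $j+L$, for each $j\in J$, and in the sheet $*$ elsewhere. Let $\cF_\alpha$ consist of the lifts to the sheet $\alpha$ of the cells not belonging to $\Lambda$, together with $\sigma$ if $\alpha=0$. For a cell other than $\sigma$, declare a peak position free if its edge does not lie over $Y_\Lambda$. By (b), at least two peaks are free. Properties (2) and (3) follow from (a) and (c).

\medskip
{\it The cocycle.} Represent $\chi$ by an integral cocycle on $Y$. Since $\chi-\alpha_j\varphi$ vanishes on $\pi_1\Lambda_j$, there is an integer valued function $f$ on the wall edges with the following property. If $e,e'$ are the two neighbours of a cell-node in $\Lambda_j$, then the sum of $\chi-\alpha_j\varphi$ along the boundary of that cell, from the origin of $e$ to the origin of $e'$, is $f(e')-f(e)$.

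On the edges within the sheet $*$ put $\psi=\chi$, and on those within the sheet $\alpha$ put $\psi=\alpha\varphi$. For a wall edge $e$ of $\Lambda_j$, put $\psi=\alpha_j\varphi(e)-f(e)$ on the lift going from $*$ to $\alpha_j$, and $\psi=\chi(e)+f(e)$ on the lift going from $\alpha_j$ to $*$. In other words, a path changes sheets at the origin of $e$, and it picks up $-f(e)$ on leaving $*$ and $+f(e)$ on entering $*$. By the choice of $f$, an excursion of a cell boundary into another sheet has the same $\psi$-value as it would have had without changing sheets. So the sum of $\psi$ around each cell is zero. Property (1) holds by construction.
\end{proof}

\subsection{Proof of Theorems \ref{thm:ext} and \ref{thm:criterion}}
\label{sub:proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
We use the data of Lemma \ref{lem:cover}. In Parts I--III the field is infinite and $T=1+v\otimes\lambda$. Part IV describes the changes for finite fields.

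\medskip
\noindent{\bf Part I. The form of $\rho'$.}
Let $t\in\Bbbk^\times$ be a parameter. Let $W$ have a basis $u_o$ indexed by the vertices of $X'$, with dual basis $u_o^*$. For each edge $e$ with label $s$ and origin $o$, set
\[ \omega(s)\,u_{o\cdot s}=t^{\psi(e)}u_o. \]
Since $\psi$ is a cocycle, $\omega$ is a representation of $\Gamma$. Write $u_e$ for the basis vector at the origin of an edge $e$, and $u_\tau$ for the one at the base vertex of a cell $\tau$. If $\tau$ has label $r$, then
\[ \omega(g_{r,i})\,u_{e(\tau,i)}=t^{\psi_{\tau,i}}u_\tau \]
for some integer $\psi_{\tau,i}$. By Lemma \ref{lem:cover}(1),
\begin{equation}
\label{eq:psi}
\psi_{\tau,i}=\alpha\,\varphi(g_{r,i})\qquad\text{for }\tau\in\cF_\alpha,\ \tau\ne\sigma.
\end{equation}

We now introduce unknowns.
\begin{itemize}
\item For each $\tau\in\cF_1$, choose a free position $i(\tau)$ and an unknown $x_e\in V$ on the edge $e=e(\tau,i(\tau))$.
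\item For each $\tau\in\cF_{-1}$, choose a free position $i(\tau)$ and an unknown $y_e\in V^*$ on the edge $e=e(\tau,i(\tau))$.
\item Let $\tau\in\cF_\alpha$ and $\tau'\in\cF_\beta$ have the same label, with $\alpha>\beta$. Each has two free positions among the same three peaks, so they have a common one, say $i$. If one of the cells is $\sigma$, we take for $i$ the position already chosen for the other. Introduce an unknown $z_{e,e'}\in\Bbbk$ on the pair of edges $e=e(\tau,i)$, $e'=e(\tau',i)$.
\end{itemize}
We say that each unknown is {\it owned} by the cell or pair of cells for which it was introduced. The label of a free edge determines a single peak $(r,i)$, and the edge determines the cell having it at that occurrence. Consequently,
\begin{equation}
\label{eq:own}
\text{an unknown lies at a peak position only in its owner.}
\end{equation}
We also place vectors $x_e$ on $e(\sigma,j_1)$ and $e(\sigma,j_3)$, and covectors $y_e$ on $e(\sigma,j_2)$ and $e(\sigma,j_4)$. Their values will be prescribed in Part II. All remaining $x_e,y_e,z_{e,e'}$ are zero.

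Put $\widehat\rho=\rho\oplus\omega$ and $\rho'(s)=(1+N_s)\widehat\rho(s)$, where
\[ N_s=\sum_e x_e\otimes u_e^*+\sum_e u_e\otimes y_e+\sum_{e,e'}z_{e,e'}\,u_{e'}\otimes u_e^* \]
and the sums run over edges labelled $s$. The $(V,V)$-block of $\rho'(s)$ is $\rho(s)$. We shall see in Part II that $N_s$ is nilpotent, so $\rho'(s)$ is invertible. For a relator $r$ we have
\[ \rho'(r)=P_r\cdot\big(\rho(r)\oplus1\big),\qquad P_r=\prod_{i=1}^{|r|}(1+N_i)^{\epsilon_i}, \]
where $N_i=\widehat\rho(g_{r,i})N_{s_i}\widehat\rho(g_{r,i})^{-1}$. Explicitly, summing over cells labelled $r$,
\begin{align}
\label{eq:Ni}
N_i={}&\sum_\tau t^{-\psi_{\tau,i}}\,\rho(g_{r,i})x_{e(\tau,i)}\otimes u_\tau^*
+\sum_\tau t^{\psi_{\tau,i}}\,u_\tau\otimes y_{e(\tau,i)}\rho(g_{r,i})^{-1}\notag\\
&+\sum_{\tau,\tau'}t^{\psi_{\tau',i}-\psi_{\tau,i}}\,z_{e(\tau,i),e(\tau',i)}\,u_{\tau'}\otimes u_\tau^*.
\end{align}
We must arrange that $P_{r_0}=T\oplus1$ and that $P_r=1$ for $r\ne r_0$.

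\medskip
\noindent{\bf Part II. The diagonal blocks.}
Fix $r$. Let $W_\alpha$ be spanned by the $u_\tau$ with $\tau\in\cF_\alpha$ labelled $r$. By Lemma \ref{lem:cover}(2) and (3), no other basis vectors appear in \eqref{eq:Ni}, and on $W_{-1}\oplus(V\oplus W_0)\oplus W_1$ we have
\[ N_i=\begin{pmatrix}0&b_i&c_i\\0&m_i&a_i\\0&0&0\end{pmatrix}. \]
Moreover $m_i=0$ unless $r=r_0$ and $i\in\{j_1,\dots,j_4\}$. At these four positions, $m_i$ is the single term of \eqref{eq:Ni} given by the edge $e(\sigma,i)$. Put $A=v\otimes u_\sigma^*$ and $B=u_\sigma\otimes\lambda$. We prescribe the values on the four edges so that $\epsilon_im_i$ equals $A,B,-A,-B$ for $i=j_1,j_2,j_3,j_4$, respectively. Every $N_i$ is now nilpotent, and hence so is every $N_s$.

Since $A^2=B^2=BA=0$ and $AB=v\otimes\lambda$, the middle diagonal block of $P_{r_0}$ is given by the Steinberg relation:
\[ (1+A)(1+B)(1-A)(1-B)=1+v\otimes\lambda. \]
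All other diagonal blocks of all the $P_r$ are identities. It remains to make the three off-diagonal blocks vanish. They have the form
\begin{equation}
\label{eq:blocks}
\sum_i\epsilon_iG_ia_i,\qquad \sum_i\epsilon_ib_iG_i',\qquad \sum_i\epsilon_ic_i+E.
\end{equation}
Here $E$ depends only on the $a_i$, $b_i$ and $m_i$. The operators $G_i$ and $G_i'$ are products of factors $(1+m_j)^{\pm1}$. They do not depend on $t$, they preserve $V\oplus\Bbbk u_\sigma$, and they fix the other basis vectors of $W_0$. For $r\ne r_0$ they are identities.

\medskip
\noindent{\bf Part III. The off-diagonal blocks.}
We solve five linear systems in turn, each of them for all relators simultaneously. Each system has one equation for each owner of one of its unknowns. For an owner with label $r$, the equation has the form
\begin{equation}
\label{eq:system}
\sum_i\theta^{\varphi(g_{r,i})}\,C_i\,\zeta_i=\text{a known quantity}.
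\end{equation}
Here $\zeta_i$ is the unknown of the system lying at position $i$ of the owner, if there is one. The linear maps $C_i$ do not depend on $t$, and the one in front of the owner's own unknown is invertible. The number $\theta$ is $t^{-1}$ throughout the system, or $t^{-2}$ throughout the system.

Such a system is invertible for all but finitely many $t$. The reason is a leading term argument of the kind used in \cite{Br, KKW}. Multiply \eqref{eq:system} by $\theta^{-\mu_r}$, and write each unknown on edges labelled $s$ as $\theta^{-\nu_s}$ times a new unknown. By \eqref{eq:peak} and \eqref{eq:own}, the matrix of the system becomes a polynomial in $\theta^{-1}$ whose constant term is block diagonal and invertible. So its determinant is a nonzero polynomial in $\theta^{-1}$.

The five systems are as follows.

(i) Apply the first block in \eqref{eq:blocks} to $u_\tau$, where $\tau\in\cF_1$. If $r\ne r_0$, take the $V$-component. If $r=r_0$, consider the component in $V\oplus\Bbbk u_\sigma$. By Lemma \ref{lem:cover}(2) and \eqref{eq:own}, the only $z$ occurring in it is the one owned by $(\tau,\sigma)$. Its coefficient is $\pm G_{i(\tau)}u_\sigma$ times a power of $t$. Apply $G_{i(\tau)}^{-1}$ and take the $V$-component, which eliminates this $z$. By \eqref{eq:psi}, the resulting equations form a system \eqref{eq:system} for the unknowns $x_e$, with $\theta=t^{-1}$ and $C_{i(\tau)}=\pm\rho(g_{r,i(\tau)})$. The values prescribed in Part II go to the right-hand side. Once this system is solved, the $u_\sigma$-components determine the unknowns owned by the pairs $(\tau,\sigma)$.

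(ii) The remaining entries of the first block are indexed by the pairs $(\tau,\tau')$ with $\tau\in\cF_1$ and $\tau'\in\cF_0\setminus\{\sigma\}$. Their vanishing is a system \eqref{eq:system} for the unknowns owned by these pairs, with $\theta=t^{-1}$ and $C_i=\epsilon_i$.

(iii) For the second block, take the row of $\tau\in\cF_{-1}$, multiply it on the right by $(G'_{i(\tau)})^{-1}$, and restrict it to $V$. As in (i), this gives a system for the unknowns $y_e$ with $\theta=t^{-1}$. The values of these rows at $u_\sigma$ then determine the unknowns owned by the pairs $(\sigma,\tau)$.

(iv) The remaining entries of the second block give a system for the unknowns owned by the pairs in $(\cF_0\setminus\{\sigma\})\times\cF_{-1}$, with $\theta=t^{-1}$ and $C_i=\epsilon_i$.

(v) All the $a_i$ and $b_i$ are now known, and so is $E$. The third block gives a system for the unknowns owned by the pairs in $\cF_1\times\cF_{-1}$, with $\theta=t^{-2}$ and $C_i=\epsilon_i$.

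The matrices of these systems do not depend on the solutions of the earlier ones. As $\Bbbk$ is infinite, we can choose $t$ at the outset so that all five are invertible. The dimension of $W$ is the number of vertices of $X'$. This proves the first case.

\medskip
\noindent{\bf Part IV. Finite fields.}
Let $\Bbbk=\mathbb F_q$ and $K=\mathbb F_{q^h}$, where $h\ge\rk(T-1)$. Since $(T-1)^2=0$, we can write $T-1=v\lambda$ with $\Bbbk$-linear maps $v:K\to V$ and $\lambda:V\to K$ such that $\lambda v=0$. Take $t\in K^\times$, define $W$ over $K$, and regard it as a vector space over $\Bbbk$. The unknowns are now
\[ x_e\in{\rm Hom}_\Bbbk(K,V),\qquad y_e\in{\rm Hom}_\Bbbk(V,K),\qquad z_{e,e'}\in{\rm End}_\Bbbk(K), \]
and the powers of $t$ in \eqref{eq:Ni} act by composition on the corresponding side. Parts I--III carry over, except that we must find a suitable $t$.

Systems (i) and (iii) are $K$-linear, and their determinants have degree $O(n)$. So they exclude $O(n)$ values of $t$. For the other systems, write ${\rm End}_\Bbbk(K)=\bigoplus_{j=0}^{h-1}K\cdot{\rm Fr}^j$, where ${\rm Fr}$ is the $q$-th power map. On the $j$-th summand, the system for the levels $\alpha>\beta$ is the scalar system of Part III with $\theta=t^{\beta-\alpha q^j}$. It excludes $O(1)$ values of $\theta$. In (ii) and (iv) the map $t\mapsto\theta$ is injective. In (v) its fibres have size at most
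\[ \gcd(q^j+1,\,q^h-1)\le q^{\min(j,h-j)}+1\le q^{h/2}+1, \]
because this greatest common divisor also divides $q^{h-j}+1$. Altogether $O(n+hq^{h/2})$ values of $t$ are excluded, with constants depending only on the presentation. This is less than $q^h-1$ once $h$ exceeds a constant multiple of $\log(n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
We may assume that $\df(\rho)\ge1$. Change each $\rho(s)$ by rank at most one so that it has determinant $1$. Then each $\rho(r)$ has determinant $1$, and $\rk(\rho(r)-1)\le k$, where $k$ is the original defect plus $\max|r|$. For each $r$ there is a decomposition $V=V_1\oplus V_2$ with $\dim V_1\le2k$ and $\rho(r)=T_1\oplus1$, where $T_1\in{\rm SL}(V_1)$.

Suppose that $\Bbbk$ is infinite. An element of ${\rm SL}_j(\Bbbk)$ is a product of at most $2j$ transvections, as one sees by putting the basis vectors in place one at a time. So $\rho(r)$ is a product of at most $4k$ transvections. Theorem \ref{thm:ext} removes them one by one without changing the values of the other relators. After at most $4k|R|$ steps we reach a representation $\pi$ of $\Gamma$ of dimension $N\le n+4k|R|C_0$. Its $(V,V)$-blocks are the matrices $\rho(s)$, so $\rk(\pi(s)-\rho(s)\oplus1)\le2(N-n)$. This gives the first bound.

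Suppose that $\Bbbk$ is finite. After adding one trivial dimension to $V$ and to $V_1$, we may assume that $T_1$ is the identity or is not scalar. A nonscalar matrix of determinant $1$ is a product of two unipotent matrices (\cite{So}). Each unipotent matrix is in turn a product of two matrices $T$ with $(T-1)^2=0$. Indeed, split the superdiagonal of a Jordan block into its odd and even entries $Z_1$ and $Z_2$. Then $Z_1^2=Z_2^2=0$, and $(1+Z_1)(1+Z_2)$ is conjugate to that block. So $4|R|$ applications of Theorem \ref{thm:ext} suffice, each with $\rk(T-1)\le2k+1$. This gives the second bound.

Finally, $1\le\df(\rho)\le\delta n$ forces $n\ge1/\delta$. Hence $(\log n)/n$ tends to $0$ with $\delta$, and both bounds imply rank stability.
\end{proof}

\section{A Sapir--\v{S}pakulov\'a-type theorem}

Following Sapir--\v{S}pakulov\'a \cite{SS}, we compare a relator with a Brownian bridge and insert commutators at the vertices of its convex hull. Commutator insertion is also used in \cite{KKW}. To obtain simultaneous triple maxima we use Lebesgue's covering theorem. We first need a smoothness property of the Brownian convex hull. It is classical in the plane (\cite{CHM}), and we prove it by the usual first moment estimate for cone points (compare \cite{Ev}).

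\begin{lem}
\label{lem:bridge}
Let $\beta:\mathbb R/\mathbb Z\to\mathbb R^n$, $n\ge3$, be a Brownian bridge. Almost surely, no time maximizes two linearly independent linear functionals of $\beta$, and no rational time maximizes a nonzero linear functional of $\beta$.
\end{lem}

\begin{proof}
The increments of $\beta$ are invariant in law under rotations of $\mathbb R/\mathbb Z$, and on $[0,3/4]$ the law of $\beta$ is equivalent to that of a Brownian motion $B$. So it suffices to consider $B$ on $[0,3/4]$ and times $t\in[1/4,1/2]$. For fixed $t$, the process $B_{t+s}-B_t$ visits every open orthant at arbitrarily small times, by Blumenthal's zero-one law. This gives the second assertion.

If $t$ maximizes two independent functionals, then $B-B_t$ stays in a convex wedge $\mathcal W$ of angle less than $\pi$. Choose a vector $w$ whose closed unit neighbourhood lies in the interior of $\mathcal W$. Choose an open cone $\mathcal C\supset\mathcal W\setminus\{0\}$ whose base is a smooth spherical domain of less than half the total measure. The pair $(w,\mathcal C)$ can be taken from a fixed countable family, so we may regard it as fixed.

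A Brownian motion started at $aw$ stays in $\mathcal C$ for time $1/8$ with probability $O(a^\gamma)$ as $a\to0$, where $\gamma>0$ and $\gamma(\gamma+n-2)$ is the first Dirichlet eigenvalue of the base (\cite{DB}). A hemisphere has $\gamma=1$, so the spherical Faber--Krahn inequality (\cite[Chapter IV]{Ch}) gives $\gamma>1$. Fix $\kappa<1/2$ with $2\kappa\gamma>1$. Almost surely, for all small $h=2^{-j}$, the point $t_0\in h\mathbb Z$ nearest to $t$ satisfies $|B_{t_0}-B_t|\le h^\kappa$. Then
\[ B_s-B_{t_0}+h^\kappa w\in\mathcal C\qquad\text{for }|s-t_0|\le1/8. \]
The increments before and after $t_0$ are independent. So the probability that this happens for some $t_0\in h\mathbb Z\cap[1/4,1/2]$ is $O(h^{2\kappa\gamma-1})$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:peaks}]
Fix a set $S_0$ of $3m$ generators and one further generator $x$. A vector $\xi\in\mathbb R^{S_0\cup\{x\}}$ defines a homomorphism $F\to\mathbb R$ which vanishes on the other generators. For a tuple $R=(r_1,\dots,r_m)$ put
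\[ \Pi=\{\xi:\ \xi(x)=1,\ \xi(r_1)=\dots=\xi(r_m)=0\}. \]
If $\Pi$ is nonempty, let $\Delta$ be its closed unit ball centred at the point nearest to the origin. The {\it vertices} of a relator are its proper prefixes, including the empty one, in cyclic order. The {\it $\xi$-height} of a vertex is the value of $\xi$ on it.

\medskip
{\it Typical tuples.}
First let the $r_k$ be uniformly random reduced words. By the invariance principle for finite Markov chains, the exponent sums of their prefixes, rescaled by $\sqrt\ell$, converge to independent Brownian motions $B^1,\dots,B^m$ in $\mathbb R^{3m+1}$. The covariance is a positive scalar, by symmetry. Let $U$ be the orthogonal complement of the endpoints $B^k_1$. Almost surely $\dim U=2m+1$, and the limit of $\Pi$ is an affine hyperplane of $U$ not containing $0$. The bridges $B^k_t-tB^k_1$ are independent of the endpoints. So, given the endpoints, the projections of the $B^k$ to $U$ are Brownian bridges, and Lemma \ref{lem:bridge} applies to them. At least half of all reduced words are cyclically reduced. Passing to our model therefore multiplies the probability of an exceptional event by at most $2^m$.

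Choose an integer $M\ge1$ such that, with probability at least $1-\eta/4$ for large $\ell$,
\begin{itemize}
\item[(T1)] $\dim\Pi=2m$, and $|\xi|\le M$ for all $\xi\in\Delta$.
\end{itemize}
Put $b=2M+2$. Call a vertex {\it high for $\xi$} if its height is within $2M+3mbM$ of the maximal height in its relator.

Let $K$ be a large integer, to be chosen at the end in terms of $d,m,M,\eta$ only. There is $\delta>0$ such that $\Delta$ contains $K$ closed $2m$-dimensional cubes of side $\delta$ at mutual distances at least $\delta$. Fix such cubes as a function of $\Pi$. We can then choose an integer $N\ge3$, and after it $\varepsilon>0$, so that the following hold with probability at least $1-\eta/4$ for large $\ell$.
\begin{itemize}
\item[(T2)] If two vertices of a relator at distance at most $\ell/N$ are high for $\xi\in\Delta$ and $\xi'\in\Delta$ respectively, then $|\xi-\xi'|<\delta/2$.
\item[(T3)] No vertex within distance $\varepsilon\ell$ of a multiple of $\ell/N$ is high for any $\xi\in\Delta$.
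\end{itemize}
To see this, realize the convergence almost surely by Skorokhod's theorem. Limits of high vertices are times of maxima. If for every $N$ condition (T2) failed for infinitely many $\ell$, compactness would give one time maximizing two distinct points of the limiting $\Delta$. These are linearly independent, contrary to Lemma \ref{lem:bridge}. In the same way, the failure of (T3) for every $\varepsilon$ would give a maximum at a rational time.

Call $R$ {\it typical} if it satisfies (T1)--(T3). We assume from now on that $\varepsilon\ell\ge3mb$.

\medskip
{\it Triple maxima.}
Let $R$ be typical and let $Q$ be one of the cubes. We claim that for some $\xi\in Q$, every relator attains its maximal height at three vertices with mutual distances at least $2\varepsilon\ell$.

Cut each relator into $N$ closed arcs at the multiples of $\ell/N$. Let $Z_{k,j}$ be the set of $\xi\in Q$ for which $r_k$ attains its maximum on the $j$-th arc. These sets are closed, they cover $Q$ for each fixed $k$, and they have diameter less than $\delta$ by (T2). Let $O_k$ be the set of points of $Q$ lying in at most two of the $Z_{k,j}$. It is open in $Q$. If the $O_k$ covered $Q$, we could shrink them to a closed cover by sets $O_k'\subset O_k$. The sets $Z_{k,j}\cap O_k'$ would then form a closed cover of $Q$ of multiplicity at most $2m$, no member of which meets two opposite faces. This contradicts Lebesgue's covering theorem. So some $\xi$ lies in no $O_k$, and the claim follows from (T3).

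\medskip
{\it Inserting commutators.}
A {\it spike} is a word $x^Ma^{\pm1}x^{-M}a^{\mp1}$ with $a\in S_0$. It has length $b$. An {\it insertion} places a spike at a vertex of a relator so that the result is cyclically reduced. It changes neither $\Pi$, nor the cubes, nor the heights of the existing letters. For $0\le j\le3m$, let $\cT_j$ be the set of tuples obtained from typical ones by $j$ successive insertions.

Call a tuple in $\cT_j$ {\it $Q$-good} if it has an $(\varepsilon\ell+jb)$-separated system of peaks, with the given set $S_0$ and with $\varphi\in Q$, such that at each peak $(r,i)$ the value $\varphi(g_{r,i})$ is within $2M$ of the maximal height in $r$. Deleting a spike does not raise the maximal height, and it decreases distances by at most $b$. So goodness survives the deletion of inserted spikes which contain no peak.

Every typical tuple can be made $Q$-good by $3m$ insertions. Take $\xi\in Q$ as in the claim, and let $\mu_r$ be the maximal height in $r$. At the $3m$ vertices of the claim insert spikes, using each $a\in S_0$ once. The letter preceding a highest vertex is not $x^{-1}$, because $\xi(x)=1$. The sign in the spike can be chosen so that its last letter does not cancel either.

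Measure the height of a letter at its midpoint. For occurrences of $a$, this height differs from $\xi(g_{r,i})$ by the constant $\xi(a)/2$. The first occurrence of $a$ in its spike exceeds $\mu_r$ by $M\pm\xi(a)/2$, which is positive. The second is lower than the first by $M$. Every other occurrence of $a$, in any relator $r'$, has height at most $\mu_{r'}$. Hence the first occurrences in the spikes form a system of peaks for $\varphi=\xi$. It is $2\varepsilon\ell$-separated. At each peak $\xi(g_{r,i})\ge\mu_r$, while the new maximal height is at most $\mu_r+2M$. So the new tuple is $Q$-good.

\medskip
{\it Counting.}
For $R'\in\cT_j$, let $D_Q(R')$ be the least number of insertions, at most $3m-j$, which make $R'$ $Q$-good. Put $D_Q(R')=\infty$ if there is no such number. We need two bounds.

First, for given $R'\in\cT_j$ and $Q$, there are at most $9mb$ tuples $R''\in\cT_{j-1}$ which give $R'$ by one insertion and satisfy $D_Q(R'')>D_Q(R')$. Indeed, fix a shortest sequence of insertions making $R'$ good, and a system of peaks witnessing this. Mark the letters of $R'$ which become peaks, and those adjacent to a vertex of $R'$ where an insertion is made. At most $9m$ letters are marked. If the spike leading from $R''$ to $R'$ contained no marked letter, the same insertions would make $R''$ good, and we would have $D_Q(R'')\le D_Q(R')$. So this spike contains a marked letter, which leaves at most $9mb$ possibilities.

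Call a typical tuple {\it bad} if it is not $Q$-good for any cube $Q$. The second bound is that a tuple $R'\in\cT_j$ obtained from a bad tuple $R$ is $Q$-good for at most $3m$ cubes. Indeed, if $R'$ is $Q$-good, then one of its peaks lies among the inserted letters, since otherwise $R$ would be $Q$-good. At most $3mb$ letters were inserted, and each changes the height by at most $M$. So the vertex of $R$ at which that peak was inserted is high for some $\xi\in Q$. Insertions were made at no more than $3m$ vertices of $R$, and by (T2) each of them is high for points of at most one cube.

Now assign to each bad $R$ and each cube $Q$ the $Q$-good tuple reached by some shortest sequence of insertions. The function $D_Q$ decreases at every step of this sequence. By the two bounds, each tuple is assigned to at most $3m(9mb)^{3m}$ pairs $(R,Q)$. Let $\mathcal N$ be the number of all $m$-tuples of cyclically reduced words of length $\ell$. The words occurring in $\cT_1,\dots,\cT_{3m}$ have length at most $\ell+3mb$, so the total size of these sets is at most $\mathcal N$ times a constant depending only on $d,m,M$. Therefore
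\[ K\cdot\#\{\text{bad tuples}\}\le C_1\,\mathcal N,\qquad C_1=C_1(d,m,M). \]
Choose $K\ge2C_1/\eta$. For large $\ell$, a random tuple is then typical and not bad with probability at least $1-\eta$. Such a tuple has an $\varepsilon\ell$-separated system of peaks.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. {\bf 18} (2013) 1045--1087.

\bibitem{AO} G. N. Arzhantseva and A. Yu. Ol'shanskii, \emph{The class of groups all of whose subgroups with lesser number of generators are free is generic}, Math. Notes {\bf 59} (1996) 350--355.

\bibitem{AP} G. Arzhantseva and L. P\u{a}unescu, \emph{Linear sofic groups and algebras}, Trans. Amer. Math. Soc. {\bf 369} (2017) 2285--2310.

\bibitem{BBG} T. Bauer, G. Blachar and B. Greenfeld, \emph{Rank-stability of polynomial equations}, arXiv:2401.04676.

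\bibitem{BL} O. Becker and A. Lubotzky, \emph{Group stability and Property (T)}, J. Funct. Anal. {\bf 278} (2020) 108298.

\bibitem{Br} K. S. Brown, \emph{Trees, valuations, and the Bieri--Neumann--Strebel invariant}, Invent. Math. {\bf 90} (1987) 479--504.

\bibitem{Ch} I. Chavel, \emph{Eigenvalues in Riemannian geometry}, Academic Press, 1984.

\bibitem{CHM} M. Cranston, P. Hsu and P. March, \emph{Smoothness of the convex hull of planar Brownian motion}, Ann. Probab. {\bf 17} (1989) 144--150.

\bibitem{DB} R. D. DeBlassie, \emph{Exit times from cones in $\mathbb R^n$ of Brownian motion}, Probab. Theory Related Fields {\bf 74} (1987) 1--29.

\bibitem{DT} N. M. Dunfield and D. P. Thurston, \emph{A random tunnel number one 3-manifold does not fiber over the circle}, Geom. Topol. {\bf 10} (2006) 2431--2499.

\bibitem{EG} G. Elek and \L. Grabowski, \emph{Almost commuting matrices with respect to the rank metric}, Groups Geom. Dyn. {\bf 15} (2021) 1059--1083.

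\bibitem{Ev} S. N. Evans, \emph{On the Hausdorff dimension of Brownian cone points}, Math. Proc. Cambridge Philos. Soc. {\bf 98} (1985) 343--353.

\bibitem{HW} F. Haglund and D. T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. {\bf 17} (2008) 1551--1620.

\bibitem{KKW} D. Kielak, R. Kropholler and G. Wilkes, \emph{$\ell^2$-Betti numbers and coherence of random groups}, J. Lond. Math. Soc. {\bf 106} (2022) 425--445.

\bibitem{LLM} N. Lazarovich, A. Levit and Y. Minsky, \emph{Surface groups are flexibly stable}, arXiv:1901.07182.

\bibitem{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem{MW} J. P. McCammond and D. T. Wise, \emph{Fans and ladders in small cancellation theory}, Proc. London Math. Soc. {\bf 84} (2002) 599--644.

\bibitem{SS} M. Sapir and I. \v{S}pakulov\'a, \emph{Almost all one-relator groups with at least three generators are residually finite}, J. Eur. Math. Soc. {\bf 13} (2011) 331--343.

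\bibitem{Sc} P. Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. {\bf 17} (1978) 555--565.

\bibitem{So} A. R. Sourour, \emph{A factorization theorem for matrices}, Linear and Multilinear Algebra {\bf 19} (1986) 141--147.

\bibitem{Wi} D. T. Wise, \emph{Cubulating small cancellation groups}, Geom. Funct. Anal. {\bf 14} (2004) 150--214.

\end{thebibliography}
\end{document}
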